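\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\big\langle #1\big\rangle_Q}
\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\numberwithin{equation}{section}

\title[Uniformly bounded sums of Gaussian beams]
{Uniformly bounded sums of Gaussian beams on Zoll surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bourgain proposed to construct uniformly bounded spherical harmonics on $S^2$ from $n$ great circles, only boundedly many of which pass within $1/n$ of any point. We prove that almost every Zoll surface of revolution has no well separated family of closed geodesics with this property. On such a surface, sums of separated Gaussian beams are unbounded for every choice of geodesics and phases. On the round sphere, where existence remains open, we prove that such a family must lie, apart from a small fraction, close to one of $\exp((\log n)^A)$ fixed families. Both results follow from an inverse theorem for multilinear correlations of tubes.
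\end{abstract}

\maketitle

\section{Introduction}

Bourgain's bounded basis of holomorphic polynomials on $S^3$ \cite{Bo} raised the question of which spaces of sections or eigenfunctions contain $L^2$-normalized elements bounded independently of the degree. By adding coherent states placed at lattice points, Shiffman \cite{Sh} obtained bounded orthonormal systems of positive density for powers of a positive line bundle. He conjectured that full bases exist, and noted that the problem was open for even-dimensional spheres. Bounded bases are now known for homogeneous polynomials \cite{GFR,WZZ}, for all positive line bundles \cite{Su}, and for spherical harmonics on $S^d$ with $d\ge3$ \cite{HWZZ}. On $S^2$ it is not known whether there is even one bounded sequence.

The approach to $S^2$ found by Bourgain and by Han is parallel to Shiffman's, with Gaussian beams in place of coherent states. For a family $P$ of $n$ closed geodesics, let
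$$N(P)=\max_x\ \#\{\ga\in P:\dist(x,\ga)\le 1/n\}\,.$$
Suppose that $P$ consists of great circles whose poles are $c/\sqrt n$ apart, and that $n$ is a small multiple of $\sqrt\la$. Then the normalized sum of the beams of degree $\la$ along $P$ has sup norm $O(N(P))$ \cite{Ha}. Bourgain asked in 2013 whether $N(P)$ can stay bounded; see \cite{Ha} and \cite[Problem 4]{MS}. In dual terms, this asks for $n$ points with boundedly many in each strip of width $1/n$.

We study this question on Zoll surfaces. All their geodesics are closed and their eigenvalues form clusters like those of $S^2$ \cite{We}, so the question has the same meaning there. Let $h$ be a smooth odd function on $[-1,1]$ with $|h|<1$ and $h(\pm1)=0$. Then
\begin{equation}\label{zoll}
g_h=\frac{(1+h(u))^2}{1-u^2}\,du^2+(1-u^2)\,d\theta^2
\end{equation}
is a smooth metric on $S^2$ whose geodesics are simple and closed, of length $2\pi$ \cite[Ch.~4]{Bes}. The round metric is $g_0$. To choose $h$ at random, fix one such function $h_0$ and a nonzero $\psi\in C_c^\infty(0,1)$ with $0\le\psi\le1$. For $u\ge0$, put
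\begin{equation}\label{random}
h(u)=h_0(u)+\ep_0\sum_{j\ge1}e^{-j^2}\sum_{0\le i<2^j}\om_{ji}\,\psi(2^ju-i)\,,
\end{equation}
and extend $h$ as an odd function. The $\om_{ji}$ are independent and uniform on $[-1,1]$, and $\ep_0>0$ is small enough that $\sup|h_0|+\ep_0<1$. The series converges in $C^\infty$. With $h_0=0$ we get metrics arbitrarily close to the round one.

The distance between two oriented geodesics is the Hausdorff distance between their lifts to the unit tangent bundle. For $0<\sigma\le1$, we say that a family $P$ of $n$ geodesics is {\it $(M,\sigma)$-spread\/} if every ball of radius $\rho$ contains at most
$$M(1+n\rho^{1+\sigma})$$
of them. Families that are $c/\sqrt n$-separated are spread with $\sigma=1$. A bound on $N(P)$ already implies the inequality with $\sigma=0$, so we are assuming only an arbitrarily small gain in the exponent.

\begin{theo}\label{main}
For almost every $h$ in \eqref{random}, the following holds. Given $M$, $\sigma>0$ and $k$, there is an $n_0$ such that every $(M,\sigma)$-spread family of $n\ge n_0$ closed geodesics of $g_h$ contains $k$ geodesics passing within $1/n$ of one point.
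\end{theo}

By the pigeonhole principle, $1/n$ may be replaced by $\ep/n$ for any $\ep>0$. The content of the theorem is that it covers all families at once. At resolution $1/n$ there are $\exp(cn\log n)$ families, whereas only $n^{o(1)}$ parameters of a smooth metric are visible. The next theorem closes this gap. It holds for every $h$, and in particular for Bourgain's original problem.

\begin{theo}\label{rigid}
Fix a metric \eqref{zoll} and $M,\sigma,\ep>0$. There is an $A$ such that for each $n\ge A$ there is a list of at most $\exp((\log n)^A)$ families of geodesics, each with at most $An$ members, having the following property. If $P$ is an $(M,\sigma)$-spread family of $n$ geodesics with $N(P)\le M$, then all but $\ep n$ members of $P$ are within $A/n$ of a single family on the list.
\end{theo}

The known results concern great circles or lines. Random families give $N(P)=O(\log n/\log\log n)$ \cite{DZ,Ha}. In the other direction, the problem of finding three points in a strip of width $o(1/n)$ is due to Motzkin and Schmidt; see \cite{Be,MS}. We know of no earlier result giving arbitrarily many. Theorem~\ref{main} is in the spirit of the theorem of Alon, Buci\'c and Sauermann on unit distances in typical norms \cite{ABS}, although the methods are different.

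We now state the consequence for sup norms. By a {\it beam\/} of frequency $\la$ along $\ga$ we mean a function that is $O(\la^{-\infty})$ outside a fixed neighborhood of $\ga$, and inside it is locally of the form $Be^{i\la S}$. We require that $B$ and $S$ have uniformly bounded derivatives, that $|B|\asymp1$ on $\ga$, that $\operatorname{Im}S\asymp\dist(\cdot,\ga)^2$, and that $dS$ is the unit tangent covector along $\ga$. Examples are the rotations of the spherical harmonic $(x_1+ix_2)^\la$, and the usual Gaussian beam quasimodes \cite{Ra}.

\begin{cor}\label{beams}
Let $F_\la$ be a sum, with arbitrary coefficients of modulus one, of beams of frequency $\la$ along $n\asymp\sqrt\la$ closed geodesics that are $c/\sqrt n$-separated. For almost every $h$, every such sequence satisfies
$$\|F_\la\|_\infty/\|F_\la\|_2\to\infty\,.$$
For every $h$, if this ratio is bounded, then the geodesics satisfy the conclusion of Theorem~\ref{rigid}.
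\end{cor}

\begin{proof}[Proof (assuming Theorems \ref{main} and \ref{rigid})]
Let $\chi\ge0$ be a bump function at scale $\la^{-1/2}$ around a point $x_0$. Beams farther than $\la^{-2/5}$ from $x_0$ are negligible on its support. Each of the others has the form $e^{i\la\xi\cdot y}B(y)$ there, where $\xi$ is its direction and $\partial^\alpha B=O(\la^{3|\alpha|/5})$. The flow is periodic, so separation implies that these directions differ by at least $c'\la^{-1/4}$. Integration by parts gives
$$\int\chi|F_\la|^2=\sum_G\int\chi|G|^2+O(\la^{-\infty})\,,$$
where $G$ runs over the beams. Integrating in $x_0$ gives $\|F_\la\|_2\asymp1$. Choosing the best $x_0$ gives $\|F_\la\|_\infty^2\ge c''N(P)$.
\end{proof}

These results do not decide whether the round sphere has bounded spherical harmonics, and they do not cover families of geodesics of the critical dimension $\sigma=0$.

Both theorems come from Proposition~\ref{inverse}, which says that transversal families of tubes can be correlated only if they are predictable from polylogarithmically many bits. Some predictability has to be allowed, since families built from lattices are correlated, as in Kallenberg's line process \cite{Ka}. We use several standard tools: the separation of scales from Roth's work on Heilbronn's problem \cite{Ro,CPZ}, regularization in the style of \cite{FK,AFKS}, and Maurey's sampling method \cite{Pi}. The new step is an extremal argument that carries predictability from one scale to the next with no loss in the constants.

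\section{Background}\label{background}

\subsection{Curves, tubes and boxes}
Fix $C_0$. Let $\ga(t,b)$ be smooth for $0\le t\le1$ and $-1/C_0\le b\le1+1/C_0$, with
\begin{equation}\label{twist}
\|\ga\|_{C^4}\le C_0\,,\qquad|\partial_t\partial_b\ga|\ge1/C_0\,.
\end{equation}
Constants may depend on $C_0$, but not otherwise on $\ga$. A {\it curve\/} is a pair $\ell=(a,b)\in\R\times[0,1]$, identified with the graph of $\ell(t)=a+\ga(t,b)$. Lines are the case $\ga=tb$. A {\it family\/} is a finite set of curves, with repetitions allowed. For an interval $J$ of length $r$ and any $t_0\in J$, we have
\begin{equation}\label{dist}
d_J(\ell,\ell'):=\sup_J|\ell-\ell'|\ \asymp\ |\ell(t_0)-\ell'(t_0)|+r|b-b'|\,.
\end{equation}

Given a width $\de$, the {\it tube\/} of $\ell$ is $T_\ell=\{(t,x):|x-\ell(t)|\le\de\}$. A family is {\it $M$-sparse\/} over $J$ if no point of $J\times\R$ lies in more than $M$ of its tubes. Doubling the width then multiplies the overlap by at most $3$. A {\it box of slope\/} $b_0$ is a set
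$$Q=\{(t,x):t\in J,\ x-\ga(t,b_0)\in J'\}\,,\qquad|J|=|J'|=r\,.$$
Halving $J$ and $J'$ divides $Q$ into four {\it children}. We always assume $r\ge\de$, and we write
$$R=r/\de\,,\qquad\av F=r^{-2}\int_QF\,,\qquad\nu_Q(\ell)=\av{1_{T_\ell}}\le2/R\,.$$
An $M$-sparse family has at most $CMR$ tubes meeting $Q$. By \eqref{dist}, the curves whose tubes meet $Q$ have an $\ep\de$-net with at most $CR^2/\ep^2$ elements.

A {\it window\/} is a closed interval of values of $b$. Two tubes from disjoint windows meet in area at most $C\de^2$, where $C$ depends on the windows.

Fix a real Lipschitz function $\phi$ supported in $[-1,1]$, with $|\phi|\le1$ and $\int\phi=0$. We put $\phi_\ell(t,x)=\phi\big((x-\ell(t))/\de\big)$.

\begin{lem}\label{cover}
Let $|G|\le1$ and $\Psi(\ell)=\av{G\phi_\ell}$. For $0<\ep<1$, the curves with $|\Psi(\ell)|\ge\ep/R$ lie within $d_J$-distance $\de$ of a set of at most $C\ep^{-4}R$ curves.
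\end{lem}

\begin{proof}
Extend $G$ by zero outside $Q$. Taking Fourier transforms in $a$ and $x$,
$$|\widehat\Psi(\xi,b)|=r^{-2}\de\,|\widehat\phi(\de\xi)|\,\Big|\int\widehat G(t,\xi)\,e^{i\xi\ga(t,b)}\,dt\Big|\,.$$
Let $\chi$ be a smooth cutoff equal to $1$ on $[0,1]$. By \eqref{twist},
$$\int\chi(b)\,e^{i\xi(\ga(t,b)-\ga(t',b))}\,db=O\big((1+|\xi||t-t'|)^{-2}\big)\,.$$
By Schur's test, the integral operator above has norm $O(|\xi|^{-1/2})$ from $L^2(dt)$ to $L^2(db)$. Since $\widehat\phi(0)=0$, we have $|\widehat\phi(\de\xi)|^2\le C\de|\xi|$. Hence
$$\iint|\Psi|^2\,da\,db\le Cr^{-4}\de^3\|G\|_2^2\le C\de^3r^{-2}\,.$$
If $|\Psi(\ell)|\ge\ep/R$, then $|\Psi|\ge\ep/2R$ on the ball of radius $c\ep\de$ about $\ell$. This ball has measure $\asymp\ep^2\de^2/r$ by \eqref{dist}. Thus at most $C\ep^{-4}R$ such balls can be disjoint.
\end{proof}

The next lemma is a gain over the trivial bound $\tau^2$. It reflects the fact that tubes cannot stop inside a box.

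\begin{lem}\label{cubic}
Let the slope of $Q$ lie strictly between two disjoint windows $I_1,I_2$. For $j=1,2,3$, let $q_j=\int1_{T_\ell}\,d\mu_j(\ell)$, where the $\mu_j$ are positive measures and $\mu_1,\mu_2$ are carried by the windows $I_1,I_2$. Suppose that $q_j\le M$ on $Q$ and $\av{q_1+q_2+q_3}\le\tau^2$, where $\tau\ge1/R$ and $R\ge C$. Then
$$\av{(q_1q_2q_3)^{1/2}}\le C\tau^{7/3}\,.$$
Here $C$ depends on $M$, the windows and the slope.
\end{lem}

\begin{proof}
Subtract $\ga(t,b_0)$ from $x$ and rescale, so that $Q=[0,1]^2$ and the width is $1/R$. The curves of the two windows now have slopes of opposite signs, bounded away from $0$ and $\infty$. Put $D=\tau^{2/3}$. We may assume $D\le1/4$, and $DR$ is large. Let $Q_D$ be the union of the four corner squares of side $D$.

Consider a corner square. For one of the two windows, every tube meeting this square crosses $Q$ in area at least $c/R$, while it meets the square in area at most $2D/R$. We take the positive slopes at $(0,0)$ and $(1,1)$, and the negative slopes at the other corners. Bounding the other factor by $M$ gives
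$$\int_{Q_D}q_1q_2\le CD\tau^2\,.$$

A tube from either window that meets $Q\smallsetminus Q_D$ can be followed inside $Q$, in at least one direction, for a time $cD$. So it meets $Q$ in area at least $cD/R$, and these tubes have total mass at most $C\tau^2R/D$. Two transversal tubes meet in area at most $C/R^2$. Therefore
$$\int_{Q\smallsetminus Q_D}q_1q_2\le C\tau^4/D^2\,.$$
Thus $\av{q_1q_2}\le C\tau^{8/3}$, and the lemma follows by Cauchy--Schwarz.
\end{proof}

\subsection{Geodesics of $g_h$}\label{geodesics}
Let $p=(1-u^2)\dot\theta$ be the Clairaut constant of a unit speed geodesic. If $0<p<1$, the geodesic crosses the equator $u=0$ upward at some longitude $a$, and it turns at the height $u_p=\sqrt{1-p^2}$. Put
$$\Gamma_h(u,p)=\int_0^u\frac{p\,(1+h(v))\,dv}{(1-v^2)\sqrt{u_p^2-v^2}}\,.$$
The ascending and descending arcs of the geodesic are
$$\theta=a+\Gamma_h(u,p)\qquad\mbox{and}\qquad\theta=a+\pi+\Theta_h(p)-\Gamma_h(u,p)\,,$$
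where
\begin{equation}\label{Theta}
\Theta_h(p)=2\int_0^{u_p}\frac{p\,h(v)\,dv}{(1-v^2)\sqrt{u_p^2-v^2}}\,.
\end{equation}
We have $\partial_u\partial_p\Gamma_h=(1+h(u))(u_p^2-u^2)^{-3/2}>0$.

Fix a small $\kappa>0$. We restrict to $\kappa\le p\le1-\kappa$, $0\le a<2\pi$, and to the belt $0\le u\le u_0:=\sqrt\kappa/2$. After an affine change from $(u,p)$ to $(t,b)$, the function $\Gamma_h$ becomes a function $\ga$ satisfying \eqref{twist}. The ascending arcs are curves for $\ga$, and the descending arcs are curves for $-\ga$. The passage from the first to the second is the shear
$$\Sigma_h(a,b)=(a+\pi+\Theta_h(p),\,b)\,.$$
This map is bi-Lipschitz, as one sees by substituting $v=u_p\sin\vartheta$ in \eqref{Theta}. The pair $(a,b)$ gives coordinates on a section transversal to the periodic flow, so distances in $(a,b)$, with $a$ taken modulo $2\pi$, are comparable to distances between geodesics. All these bounds are uniform over the functions \eqref{random}. The case $p<0$ follows by reflection.

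Geodesics with $|p|\le\kappa$ lie within $C\kappa$ of the one-parameter family of meridians. Those with $|p|\ge1-\kappa$ lie within $C\sqrt\kappa$ of the equator. So an $(M,\sigma)$-spread family has at most
\begin{equation}\label{discard}
CM(\kappa^{-1}+n\kappa^{\sigma/2})
\end{equation}
members outside the two charts $\kappa\le\pm p\le1-\kappa$.

\section{The inverse theorem}\label{theproof}

Fix $\sigma\in(0,1]$. We call a family $f\subset[-M,M]\times[0,1]$ {\it $M$-admissible\/} if $|f|\ge n/M$, if it is $M$-sparse over $[0,1]$ for the width $1/n$, and if
\begin{equation}\label{frost}
\#(f\cap B)\le M(1+n\rho^{1+\sigma})\quad\mbox{for every ball $B$ of radius $\rho$.}
\end{equation}

\begin{theo}\label{model}
For each $M$ there is an $A$ such that the following holds for $n\ge A$. Any random $M$-admissible family $f$ has a value $f^0$ with
$$\PP\Big(\#\{\ell\in f:\dist(\ell,f^0)\le A/n\}\ge n/A\Big)\ge\exp\big(-(\log n)^A\big)\,.$$
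\end{theo}

We deduce this from a statement about correlations. A {\it factor\/} on a box $Q$, with constant $M$ and window $I$, is a random function
$$g=\sum_{\ell\in f}w_\ell\,\phi_\ell\,.$$
Here $f$ is a family, $M$-sparse over $J$, of curves with $b\in I$ whose tubes meet $Q$. We allow two types of factor.
\begin{itemize}
\item In a {\it moving\/} factor, $f$ is random and all $w_\ell=1$.
\item In a {\it fixed\/} factor, $f$ is deterministic and $w$ is random. We require that $w+w^0\in[-M,M]^f$ for some deterministic $w^0\in[-M,M]^f$.
\end{itemize}
In both cases $|g|\le2M^2$. If $g$ is fixed, then $g-\E g$ is a fixed factor with the same constant. When we pass to another box, we discard the curves whose tubes miss it.

Let $R\ge K\ge8$. A moving factor is {\it $K$-diffuse\/} if for every deterministic set $S$ of at most $KR$ curves,
$$\PP\big(\#\{\ell\in f:d_J(\ell,S)\le K\de\}>R/K\big)\le\exp(-(\log R)^K)\,.$$
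A fixed factor is {\it $K$-diffuse\/} if for every deterministic $z\in[-1,1]^f$,
$$\PP\big(|\textstyle\sum w_\ell z_\ell|>R/K\big)\le\exp(-(\log R)^K)\,.$$
These properties get stronger as $K$ increases. They are preserved when curves are discarded by a deterministic rule.

A {\it system\/} consists of a deterministic function $W$ with $|W|\le1$, and factors $g_1,\dots,g_k$ on $Q$ with disjoint windows $I_1,\dots,I_k$. The factors may be dependent in any way. We put
$$\La=\av{Wg_1\cdots g_k}\,.$$

\begin{prop}\label{inverse}
Given $\phi$, the windows, $M$ and $\ep>0$, there is a $K$ such that $|\E\La|\le\ep$ for every system with $R\ge K$ whose factors are all $K$-diffuse.
\end{prop}

The proof of Theorem~\ref{model} has four steps:
\begin{enumerate}
\item prove Proposition~\ref{inverse} for one and two factors;
\item split an arbitrary factor into a predictable part and diffuse parts;
\item prove Proposition~\ref{inverse} by studying a nearly extremal counterexample;
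\item show that an admissible family has a large correlation $\La$.
\end{enumerate}
In Steps 1--3, the constants $c,C$ depend only on $C_0$, $\phi$, the windows and $M$, except where indicated.

\subsection{Step 1: one and two factors}
Let $k=1$ and $\Psi(\ell)=\av{W\phi_\ell}$, so that $\La=\sum w_\ell\Psi(\ell)$ and $|\Psi|\le\nu_Q\le2/R$. We claim that for $K$ large in terms of $\ep$,
\begin{equation}\label{one}
\PP(|\La|>C\ep)\le\exp(-(\log R)^K)\,.
\end{equation}
For a fixed factor, take $z=R\Psi/2$ in the definition. For a moving factor, the curves with $|\Psi|<\ep/R$ contribute at most $C\ep$. The others lie near the set given by Lemma~\ref{cover}, so they contribute at most $2/K$ outside an event of the stated probability. This proves \eqref{one}.

Now let $k=2$. For a curve $\ell$ in the first window, write
$$R\av{Wg_2\phi_\ell}=\frac1R\sum_{\ell'\in f_2}w_{\ell'}\,\alpha(\ell,\ell')\,,\qquad\alpha(\ell,\ell')=\de^{-2}\int_QW\phi_\ell\phi_{\ell'}\,.$$
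By transversality, $\alpha$ is bounded, and it is Lipschitz in each variable for the distance $d_J/\de$. The sum has at most $CR$ terms, so it is an average of bounded quantities. By Hoeffding's inequality, some sample of $C\ep^{-2}\log R$ terms approximates it within $\ep$ at every point $\ell$ of an $\ep\de$-net. Round the sampled curves to a net, and the sampled weights to multiples of $\ep$.

This divides the values of $g_2$ into at most $\exp(C_\ep\log^2R)$ classes. Within one class, the functions $\ell\mapsto R\av{Wg_2\phi_\ell}$ differ uniformly by at most $C\ep$. Replacing $g_2$ by a representative of its class therefore changes $\La$ by at most $C\ep$. We apply \eqref{one} to each representative and take a union bound. This proves the case $k=2$.

We also need a converse form of \eqref{one}. Say that $g_1$ is {\it $K_0$-anchored\/} on $Q$ if the following holds almost surely. In the moving case,
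$$\sum_{\ell\in f_1,\ d_J(\ell,S)\le\de}\nu_Q(\ell)\ge1/K_0$$
for some deterministic $S$ with $|S|\le K_0R$. In the fixed case, $\sum w_\ell z_\ell\,\nu_Q(\ell)\ge1/K_0$ for some deterministic $z\in[-1,1]^{f_1}$.

\begin{lem}\label{anchor}
Let $G$ be deterministic with $|G|\le1$. Let $g$ be $g_1$ or, in the moving case, the sum over a random subfamily of $f_1$. If $\E\av{Gg}\ge c_0>0$, then $g_1$ is $K_0$-anchored conditionally on an event of probability at least $1/K_0$. Here $K_0$ depends on $c_0$, but not on $R$ or on the system.
\end{lem}

\begin{proof}
We have $\av{Gg}\ge c_0/2$ with probability at least $cc_0$. Put $\Psi(\ell)=\av{G\phi_\ell}$. In the fixed case, take $z=\Psi/\nu_Q$, with $0/0=0$. In the moving case, the curves with $|\Psi|<cc_0/R$ contribute at most $c_0/4$. Take for $S$ the set given by Lemma~\ref{cover}, and use $|\Psi|\le\nu_Q$.
\end{proof}

\subsection{Step 2: predictable and diffuse parts}

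\begin{lem}\label{regular}
Given $M$, $0<\ep<1$ and a function $\mathcal K\ge8$, there is an $A$ with the following property. For any system with $R\ge A$, there are a number $M'\in[M,A]$ and an event of probability at least $\exp(-(\log R)^A)$, conditionally on which the following hold with $K=\mathcal K(M')\le A$.
\begin{enumerate}
\item[(i)] For each fixed factor, $g_j-\E g_j$ is $K$-diffuse.
\item[(ii)] Each moving family is a disjoint union $f_j=f_j'\cup f_j''\cup f_j'''$, where $f_j'$ defines a $K$-diffuse factor and $|f_j'''|\le\ep R$.
\item[(iii)] Moving each curve of $f_j''$ by at most $\ep\de$ turns $\sum_{f_j''}\phi_\ell$ into a fixed factor $\tilde g_j$ with constant $M'$ and window $I_j$, and $\tilde g_j-\E\tilde g_j$ is $K$-diffuse.
\end{enumerate}
\end{lem}

\begin{proof}
We first describe a procedure that makes a collection of factors $K'$-diffuse, for any given $K'$.

Suppose that a moving factor is not $K'$-diffuse, as witnessed by a set $S$. We condition on the corresponding event and delete the curves within $K'\de$ of $S$. Every value of the family loses more than $R/K'$ curves, so this happens at most $CK'$ times.

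For a fixed factor we keep a center $m$, initially $0$. Suppose that $w-m$ is not $K'$-diffuse. After possibly changing the sign of the witness $z$, we condition on the event $\sum(w_\ell-m_\ell)z_\ell>R/K'$, and add $Rz/(K'|f|)$ to $m$. This lowers $\sum(w_\ell-m_\ell)^2$ by at least $R^2/(K'^2|f|)$ for every remaining value of $w$. Since $|f|=O(R)$, this too happens a bounded number of times.

Each conditioning has probability at least $\frac12\exp(-(\log R)^{K'})$. When the procedure stops, all the factors are $K'$-diffuse at once. They remain $(K'-1)$-diffuse after a further conditioning of probability at least $1/2$. For large $R$ we then have $|\sum(\E w_\ell-m_\ell)z_\ell|\le2R/(K'-1)$ for every test vector $z$. So the center may be replaced by the mean, at the cost of dividing the parameter by $3$.

We now proceed in rounds. At the start of a round, each moving factor has a deterministic set $S_j$ with $|S_j|\le NR$. We call a curve of $f_j$ {\it known\/} if it is within $N\de$ of $S_j$. Initially the $S_j$ are empty.

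Round each known curve to a deterministic $\ep\de$-net of the curves in the window $I_j$ that are within $N\de$ of $S_j$ and whose tubes meet $Q$. The net has at most $N'R$ elements, where $N'=N'(N,\ep)$. Let $v_\ell\le M$ be the number of curves rounded to $\ell$. Call $\ell$ {\it frequent\/} if $\E v_\ell\ge\vartheta:=\ep/(4kN')$. Since $\sum v_\ell1_{T_\ell}\le3M$, the frequent curves form an $M'$-sparse family, where $M'=3M/\vartheta$. By Markov's inequality, with probability at least $1/2$, at most $\ep R/2$ curves in all are rounded to infrequent ones. We condition on this event. Let $f_j''$ consist of the curves rounded to frequent ones, and let $\tilde g_j$ be the resulting fixed factor.

Run the procedure with $K'=3\mathcal K(M')+1$ on the original fixed factors, the $\tilde g_j$, and the families of curves that are not known. Suppose that, with probability at least $1/2$, it deletes at most $\ep R/2$ curves in all. Then we condition on this event and stop. We put the deleted curves, and those rounded to infrequent curves, into $f_j'''$. Properties (i)--(iii) hold.

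Otherwise we condition on the complementary event, add the witnessing sets to the $S_j$, increase $N$ accordingly, and start a new round. Every value of the system now has at least $\ep R/2$ more known curves. Hence there are at most $C/\ep$ rounds, and all the parameters are bounded in terms of $M$, $\ep$ and $\mathcal K$.
\end{proof}

\subsection{Step 3: proof of Proposition \ref{inverse}}
We use induction on $k$ and, for given $k$, on the number $\nu$ of moving factors. The inductive hypothesis covers all windows and all $M$. By Step 1, we may assume $k\ge3$.

Suppose that the proposition fails for some $k$, $\nu$, windows and $M$. Fix a slope $b_0$ strictly between $I_1$ and $I_2$. Any box is covered by $C$ boxes of slope $b_0$ over the same interval $J$. So, after changing the sign of $W$ if necessary, there are counterexamples on boxes of slope $b_0$ with $\E\La$ bounded below and $K$ arbitrarily large. We may assume that the same factors are moving in all of them. From now on all boxes have slope $b_0$.

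Put $q_j=\sum_{\ell\in f_j}w_\ell^21_{T_\ell}\le4M^3$, and define the penalized correlation
$$\Phi_Q=\av{Wg_1\cdots g_k-\eta\textstyle\sum_jq_j}\,.$$
Let $\Phi^*(K)$ be the supremum of $\E\Phi_Q$ over all systems with $R\ge K$ and $K$-diffuse factors of these types, windows and constant. The supremum includes all $\de$ and all $\ga$ satisfying \eqref{twist}. It decreases to a limit $\Phi^*$ as $K\to\infty$. We fix $\eta>0$ so small that $\Phi^*>0$.

The following lemma is the main point. Its conclusion has the same constant $K_0$ as its hypothesis, so it can be applied at every scale in turn.

\begin{lem}\label{step}
For every sufficiently large $K_0$ there are $s\in(0,\Phi^*/4)$ and $A$ with the following property. Consider a system of the given kind, not necessarily diffuse, on a box $Q$ with $R\ge A$. Suppose that $\Phi_Q\ge\Phi^*-2s$ almost surely, and that $g_1$ is $K_0$-anchored on a child of $Q$. Then $g_1$ is $K_0$-anchored on $Q$, conditionally on an event of probability at least $\exp(-(\log R)^A)$.
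\end{lem}

\begin{proof}
Apply Lemma~\ref{regular} with $\ep=s$ and a rapidly growing function $\mathcal K$. All expectations below are conditional on the resulting event. For each $j$ we define a residual factor $g_j^*$, and deterministic functions $\bar g_j$ and $\bar q_j$. For a fixed factor, we put
$$g_j^*=g_j-\E g_j\,,\qquad\bar g_j=\E g_j\,,\qquad\bar q_j=\sum(\E w_\ell)^21_{T_\ell}\,.$$
For a moving factor, we put
$$g_j^*=\sum_{f_j'}\phi_\ell\,,\qquad\bar g_j=\E\sum_{f_j''}\phi_\ell\,,\qquad\bar q_j=\E\sum_{f_j''}1_{T_\ell}\,.$$
In both cases $|\bar g_j|^2\le M\bar q_j$ and $\bar q_j\le4M^3$. Let
$$\bar\La=\av{W\bar g_1\cdots\bar g_k}\,,\qquad\tau^2=\av{\textstyle\sum\bar q_j}\,.$$

We claim that
\begin{equation}\label{split}
\E\La=\E\av{Wg_1^*\cdots g_k^*}+\bar\La+O(s)\,,
\end{equation}
with a constant independent of $K_0$ and $M'$. Replace each moving $g_j$ by $g_j^*+\tilde g_j$. The error has average absolute value $O(s)$, and all these functions are bounded by $C$. Now write each moving factor as $g_j^*+(\tilde g_j-\E\tilde g_j)+\E\tilde g_j$, write each fixed factor as $g_j^*+\bar g_j$, and expand the product.

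The term made only of means is $\bar\La+O(s)$. In the other terms, we absorb the means into $W$. Each term other than $\av{Wg_1^*\cdots g_k^*}$ is then a bounded multiple of the correlation of a diffuse system with constant $M'$. This system has either fewer than $k$ factors, or $k$ factors of which fewer than $\nu$ are moving. By induction its expectation is $O(s)$ if $\mathcal K(M')$ is large enough. This proves \eqref{split}.

The residual factors have the original types, windows and constant $M$, and they are $\mathcal K(M')$-diffuse. So their penalized correlation has expectation at most $\Phi^*+s$, again if $\mathcal K$ is large. If $q_j^*$ denotes the penalty density of $g_j^*$, then $\E q_j\ge\E q_j^*+\bar q_j$. Combining these facts with \eqref{split} and $\Phi_Q\ge\Phi^*-2s$, we get
\begin{equation}\label{gap}
\bar\La\ge\eta\tau^2-Cs\,.
\end{equation}

Next we use the anchor on the child $Q'$ to bound $\tau$ from below. Note that $\nu_Q\ge\nu_{Q'}/4$. If $g_1$ is fixed, then Cauchy--Schwarz and $\sum\nu_Q(\ell)\le M$ give
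$$1/K_0\le4\sum|\E w_\ell|\,\nu_Q(\ell)\le4\tau\sqrt M\,.$$
If $g_1$ is moving, the anchored curves lie within $d_J$-distance $C\de$ of the anchoring set, by \eqref{dist}. Their total $\nu_Q$-weight is at least $1/(4K_0)$. Those in $f_1'''$ have weight at most $2s$. Those in $f_1'$ have arbitrarily small expected weight when $\mathcal K$ is large, by diffuseness. Thus $\tau^2\ge1/(8K_0)$ if $s$ is small. In either case, $\tau\ge\tau_0:=1/(8K_0\sqrt M)$.

Choose $s$ so that $Cs\le\eta\tau_0^2/2$ in \eqref{gap}. For large $R$, Lemma~\ref{cubic} gives
$$\tfrac12\eta\tau^2\le\bar\La\le C\av{(\bar q_1\bar q_2\bar q_3)^{1/2}}\le C\tau^{7/3}\,.$$
Hence $\tau\ge c\eta^3$ and $\bar\La\ge c\eta^7$. {\it This bound does not depend on $K_0$.} We apply Lemma~\ref{anchor} with $G=(2M^2)^{1-k}W\bar g_2\cdots\bar g_k$. It anchors $g_1$ on $Q$ with a constant independent of $K_0$, and we assumed that $K_0$ is large.
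\end{proof}

\begin{proof}[Completion of the proof of Proposition \ref{inverse}]
Choose $K_0$ large in terms of $\eta$ and $\Phi^*$, and let $s$ and $A$ be given by Lemma~\ref{step}. Let $K$ be much larger. Take a system with $K$-diffuse factors on a box $Q_0$, with $R\ge K$ and $\E\Phi_{Q_0}\ge\Phi^*-s$. Since $\Phi_{Q_0}$ is bounded, the event $\Phi_{Q_0}\ge\Phi^*-2s$ has probability at least $cs$. We condition on it.

The value of $\Phi$ on a box is the average of its values on the four children. So each outcome has a chain of successive children $Q_0\supset Q_1\supset\dots\supset Q_N$ on all of which $\Phi\ge\Phi^*-2s$. We stop when the side of $Q_N$ is between $A\de$ and $2A\de$, so that $N\le\log_2R$. We condition on the most likely chain, which has probability at least $4^{-N}$.

On $Q_N$ the factors are bounded and Lipschitz at scale $\de$. After conditioning on an event of probability $c(A,\Phi^*)>0$, we may therefore assume that $g_2\cdots g_k$ is uniformly as close as we like to a deterministic function. The correlation on $Q_N$ is at least $\Phi^*/2$. By Lemma~\ref{anchor} and the choice of $K_0$, one more conditioning of probability at least $1/K_0$ makes $g_1$ $K_0$-anchored on $Q_N$.

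Now apply Lemma~\ref{step} to $Q_{N-1},\dots,Q_0$ in turn. Its hypothesis on $\Phi$ survives each conditioning. We conclude that $g_1$ is $K_0$-anchored on $Q_0$, on an event whose original probability is at least
$$c'\,4^{-N}\exp\big(-N(\log R)^A\big)>\exp\big(-(\log R)^K\big)\,.$$
Here $c'>0$ does not depend on $K$ or $R$. Since $\nu_{Q_0}\le2/R$, this contradicts the $K$-diffuseness of $g_1$ when $K>2K_0$.
\end{proof}

\subsection{Step 4: proof of Theorem \ref{model}}
We may assume that $M$ is an integer. Constants now depend on $C_0$, $M$ and $\sigma$. Fix a smooth function $\beta$ supported in $[-1,1]$, with $0\le\beta\le1$ and $\int\beta=1$, and put $\beta_w(x)=w^{-1}\beta(x/w)$. Divide $[0,1]$ into $L$ equal intervals $I$. For an admissible $f$ and $1/n\le w\le1$, let
$$\rho_I^w(t,x)=\frac1n\sum_{\ell\in f,\ b\in I}\beta_w(x-\ell(t))\,.$$
These functions are supported in a fixed bounded region $D\subset[0,1]\times\R$. They satisfy
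$$\sum_I\rho_I^w\le C\,,\qquad\int\sum_I\rho_I^w\ge1/M\,.$$

{\it Many windows overlap at a coarse scale.} Let $L/n\le w\le1/L$. Two curves from the same interval $I$ can come within $2w$ of each other only if $|\ell-\ell'|\le C/L$. By \eqref{twist},
$$\iint\beta_w(x-\ell(t))\,\beta_w(x-\ell'(t))\,dx\,dt\le\frac C{w+|\ell-\ell'|}\,.$$
Summing over dyadic distances and using \eqref{frost}, we get $\sum_I\int(\rho_I^w)^2\le CL^{-\sigma}$.

Put $k=M+1$ and $\vartheta=(8kM|D|)^{-1}$, and fix $L$ large. In the integral $\int\sum_I\rho_I^w$, the values $\rho_I^w\ge\vartheta$ contribute at most $CL^{-\sigma}/\vartheta\le1/(4M)$. For small $c$, the values $\rho_I^w\le c/L$ also contribute at most $1/(4M)$. At the points where at most $2k$ values lie in $(c/L,\vartheta)$, those values contribute at most $2k\vartheta|D|=1/(4M)$. So on a set of area at least $c$, more than $2k$ values exceed $c/L$. Therefore there are intervals $I_1,\dots,I_k$ with disjoint closures such that
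\begin{equation}\label{coarse}
\int\rho_{I_1}^w\cdots\rho_{I_k}^w\ge c_1\,,
\end{equation}
where $c_1>0$ does not depend on $w$.

{\it The intermediate scales are negligible.} Apply Lemma~\ref{cover} with $r=1$, $\de=2w$, and a profile proportional to $2\beta(2x)-\beta(x)$. For $|G|\le1$ and $0<\ep<1$, it gives, together with \eqref{frost},
$$\Big|\int G\,(\rho_I^w-\rho_I^{2w})\Big|\le C\ep+C\ep^{-4}\Big(\frac1{nw}+w^\sigma\Big)\,.$$
Hence $\|\rho_I^w-\rho_I^{2w}\|_1\le C((nw)^{-1}+w^\sigma)^{1/5}$. Now fix $\ep$ small compared with $c_1$. Summing over dyadic scales, we find a large constant $K_*$ and a scale $w_0$, small but bounded below independently of $n$, such that
$$\|\rho_I^{K_*/n}-\rho_I^{w_0}\|_1\le\ep\,.$$

{\it The finest scale is correlated.} The functions $\rho_I^{w_0}$ are uniformly Lipschitz. After conditioning on an event of probability bounded below, we may assume that the intervals in \eqref{coarse}, for $w=w_0$, are deterministic. We may also assume that each $\rho_{I_j}^{w_0}$ is uniformly within $\ep$ of a deterministic function $W_j$ supported in $D$.

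Put $g_j=\rho_{I_j}^{1/n}-\rho_{I_j}^{K_*/n}$. This is a moving factor for the width $\de=K_*/n$ and the profile $\phi(x)=\beta(K_*x)-K_*^{-1}\beta(x)$, with constant $CK_*$. Moreover, $|g_j|\le C$ independently of $K_*$. No point lies in $k$ tubes of width $1/n$, so $\prod_j\rho_{I_j}^{1/n}=0$. It follows that
$$\Big|\int\prod_j(W_j+g_j)\Big|\le C\ep\,,\qquad\int\prod_jW_j\ge c_1-C\ep\,.$$
Expand the first product and cover $D$ by $C$ boxes of side $1$. We obtain a system, made of some of the $g_j$, whose $|\E\La|$ is bounded below. By Proposition~\ref{inverse}, one of its factors is not $K$-diffuse, where $K$ is independent of $n$.

Thus there are a set $S$ with $|S|\le Cn$ and an event $E$ of probability at least $c\exp(-(\log n)^K)$, on which at least $cn$ curves of $f$ are within $C/n$ of $S$. Assign each of these curves to a nearest point of $S$. By \eqref{frost}, each outcome in $E$ uses at least $cn$ different points of $S$. By Cauchy--Schwarz, two independent outcomes in $E$ use at least $cn$ common points on average. We fix a suitable one of the two outcomes and call it $f^0$. Then, with probability at least $c\,\PP(E)$, at least $cn$ curves of $f$ are within $C/n$ of $f^0$. This proves Theorem~\ref{model}.\qed

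\section{Closed geodesics}

In this section we apply Theorem~\ref{model} in the charts of Section~\ref{geodesics}. Let $P$ be spread with $N(P)\le M$. Any subfamily of at least $cn$ members lying in one chart is admissible, with a larger constant, both for its ascending arcs and for its descending arcs. Rounding the parameters $(a,b)$ to a grid of mesh $n^{-2}$ changes only the constants. There are at most $\exp(Cn\log n)$ admissible families on the grid.

\begin{proof}[Proof of Theorem \ref{rigid}]
Choose $\kappa$ so that \eqref{discard} is at most $\ep n/2$ for large $n$. Choose $M_1$ so that every subfamily of at least $\ep n/4$ geodesics in one chart is $M_1$-admissible after rounding. Let $A$ be given by Theorem~\ref{model} for $M_1$.

Say that $f^0$ {\it captures\/} $f$ if at least $n/A$ curves of $f$ are within $A/n$ of $f^0$. Apply Theorem~\ref{model} repeatedly to the uniform distribution on the admissible grid families that are not yet captured. Each application captures a proportion $\exp(-(\log n)^A)$ of them. So there is a collection of at most $Cn\log n\,\exp((\log n)^A)$ families that captures them all.

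Given $P$, remove captured curves from each chart repeatedly, until fewer than $\ep n/4$ remain in it. This takes at most $A$ steps in all. The required list consists of the unions of at most $A$ families from the collections for the two charts, and we finish by increasing $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to treat countably many $M$ and $\sigma$, and to exclude spread families with $N(P)\le M$ for large $n$. Choose $\kappa$ so that \eqref{discard} is at most $n/2$. After a reflection, a quarter of $P$ lies in the chart with $p>0$. So, for a constant $M_1$, the existence of $P$ implies the following event $B_n$: some grid family $f$ is $M_1$-admissible for $\ga$, and $\Sigma_hf$ is $M_1$-admissible for $-\ga$. By the Borel--Cantelli lemma, it is enough to prove that $\PP(B_n)\le n^{-2}$ for large $n$.

Suppose that $\PP(B_n)>n^{-2}$. Let $j=\lfloor\frac12\sqrt{\log n}\rfloor$. Call a coefficient $\om_{ji}$ of this level {\it free\/} if $i2^{-j}\ge u_0$. Fix all the other coefficients in \eqref{random} so that $B_n$ still has probability greater than $n^{-2}$. The metric in the belt, and hence $\ga$, is now deterministic. Only the shear $\Sigma_h$ is random.

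On $B_n$, let $f$ be the first suitable grid family in some fixed order. Theorem~\ref{model} gives a deterministic admissible family $f^0$, and an event on which at least $cn$ curves of $f$ are within $C/n$ of $f^0$. The images of these curves under $\Sigma_h$ form a random admissible family for $-\ga$, with a larger constant. A second application gives a deterministic admissible family $f^1$. Using \eqref{frost} and the Lipschitz bound for $\Sigma_h$, we obtain constants $c_2,C_2,A$ such that
\begin{equation}\label{likely}
\PP\Big(\#\{\ell\in f^0:\dist(\Sigma_h\ell,f^1)\le C_2/n\}\ge c_2n\Big)\ge\exp\big(-(\log n)^A\big)\,.
\end{equation}

We show that this probability is in fact much smaller. Let $f_i^0$ be the set of curves of $f^0$ whose turning height satisfies
$$(i+1)2^{-j}\le u_p<(i+2)2^{-j}\,.$$
Since $u_p\ge2u_0$, the coefficient $\om_{ji}$ is free whenever $f_i^0$ is nonempty and $n$ is large. The set $f_i^0$ is covered by $C2^j$ balls of radius $2^{-j}$. So \eqref{frost} gives
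$$|f_i^0|\le H:=Cn2^{-j\sigma}\,.$$

Let $\ell\in f_i^0$. By \eqref{Theta}, $\Sigma_h\ell$ does not depend on the $\om_{ji'}$ with $i'\ge i+2$. It depends affinely on $\om_{ji}$, with a derivative of size $\Delta$, where
$$ce^{-j^2}2^{-j}\le\Delta\le Ce^{-j^2}\,,\qquad\mbox{so that}\quad\Delta=n^{-1/4+o(1)}\,.$$
Fix all the coefficients except $\om_{ji}$. Then $\Sigma_h\ell$ is uniformly distributed on a segment of length $2\Delta$, and at most $C(1+n\Delta^{1+\sigma})$ points of $f^1$ are within $C_2/n$ of this segment. The conditional probability that $\Sigma_h\ell$ is within $C_2/n$ of $f^1$ is therefore at most
$$\frac C{n\Delta}\,(1+n\Delta^{1+\sigma})\le n^{-\sigma/5}\,.$$

Let $Y_i\le H$ be the number of $\ell\in f_i^0$ for which this happens. Consider the indices $i$ of one parity, and fix the coefficients of the other parity. Then $Y_i$ depends only on $\om_{ji}$ and on earlier coefficients. Since $e^y\le1+2y$ on $[0,1]$,
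$$\E\big(e^{Y_i/H}\mid\om_{ji'},\ i'<i\big)\le\exp\big(2n^{-\sigma/5}|f_i^0|/H\big)\,.$$
We multiply these estimates and use Markov's inequality. Adding the two parities, we get
$$\PP\Big(\sum_iY_i\ge c_2n\Big)\le2\exp\Big(-\frac{c_2n/2-2n^{-\sigma/5}|f^0|}H\Big)\le2\exp(-c\,2^{j\sigma})\,.$$
Now $2^{j\sigma}\ge\exp(c\sqrt{\log n})$ exceeds every power of $\log n$. This contradicts \eqref{likely} for large $n$.
\end{proof}

\subsection{The round sphere}
When $h=0$, the shear $\Sigma_h$ is a translation, so the descending arcs give no new constraint. Theorem~\ref{rigid} still reduces Bourgain's problem for spread families to a quasi-polynomial number of approximate candidates. Lattices give correlated families of lines, but they have long collinear rows and therefore unbounded $N(P)$. It remains open whether every correlated family of lines is related to a lattice closely enough to force such rows.

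\begin{thebibliography}{HWZZ}

\bibitem[ABS]{ABS} N. Alon, M. Buci\'c and L. Sauermann, Unit and distinct distances in typical norms, {\it Geom.\ Funct.\ Anal.} 35 (2025).

\bibitem[AFKS]{AFKS} N. Alon, E. Fischer, M. Krivelevich and M. Szegedy, Efficient testing of large graphs, {\it Combinatorica} 20 (2000), 451--476.

\bibitem[Be]{Be} J. Beck, Almost collinear triples among $N$ points on the plane, in: {\it A Tribute to Paul Erd\H os}, Cambridge Univ.\ Press, 1990.

\bibitem[Bes]{Bes} A. Besse, {\it Manifolds All of Whose Geodesics Are Closed}, Springer, 1978.

\bibitem[Bo]{Bo} J. Bourgain, Applications of the spaces of homogeneous polynomials to some problems on the ball algebra, {\it Proc.\ Amer.\ Math.\ Soc.} 93 (1985), 277--283.

\bibitem[CPZ]{CPZ} A. Cohen, C. Pohoata and D. Zakharov, A new upper bound for the Heilbronn triangle problem, arXiv:2305.18253.

\bibitem[DZ]{DZ} C. Demeter and R. Zhang, On the $N$-set occupancy problem, preprint, 2024.

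\bibitem[FK]{FK} A. Frieze and R. Kannan, Quick approximation to matrices and applications, {\it Combinatorica} 19 (1999), 175--220.

\bibitem[GFR]{GFR} F. Gon\c calves, J. P. Ferreira and M. Radziwi\l\l, Uniformly bounded orthonormal bases of homogeneous polynomials on the complex sphere, arXiv:2610.14160.

\bibitem[Ha]{Ha} X. Han, Spherical harmonics and point configurations on the sphere, arXiv:2209.03403.

\bibitem[HWZZ]{HWZZ} M. He, P. Wang, F. Zhang and Z. Zhu, Uniformly bounded real spherical harmonic bases in dimensions three and higher, arXiv:2611.41316.

\bibitem[Ka]{Ka} O. Kallenberg, A counterexample to R. Davidson's conjecture on line processes, {\it Math.\ Proc.\ Cambridge Philos.\ Soc.} 82 (1977), 301--307.

\bibitem[MS]{MS} {\it On the Motzkin--Schmidt strip problem}, preprint, arXiv:2612.09811.

\bibitem[Pi]{Pi} G. Pisier, Remarques sur un r\'esultat non publi\'e de B. Maurey, {\it S\'eminaire d'Analyse Fonctionnelle} 1980--1981, \'Ecole Polytechnique, Exp.~V.

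\bibitem[Ra]{Ra} J. Ralston, On the construction of quasimodes associated with stable periodic orbits, {\it Comm.\ Math.\ Phys.} 51 (1976), 219--242.

\bibitem[Ro]{Ro} K. F. Roth, On a problem of Heilbronn, II, {\it Proc.\ London Math.\ Soc.} 25 (1972), 193--212.

\bibitem[Sh]{Sh} B. Shiffman, Uniformly bounded orthonormal sections of positive line bundles on complex manifolds, arXiv:1404.1508.

\bibitem[Su]{Su} J. Sun, Uniformly bounded orthonormal bases of holomorphic sections, arXiv:2612.40884.

\bibitem[WZZ]{WZZ} P. Wang, F. Zhang and Z. Zhu, Rudin's problem on uniformly bounded homogeneous orthonormal bases, arXiv:2610.29946.

\bibitem[We]{We} A. Weinstein, Asymptotics of eigenvalue clusters for the Laplacian plus a potential, {\it Duke Math.\ J.} 44 (1977), 883--892.

\end{thebibliography}
\end{document}
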